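\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Rem}{\mathcal R}
\newcommand{\h}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Simultaneous control from arbitrary open sets]{Simultaneous Control of Wave Systems\\ from Arbitrary Open Sets}
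\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wave equations with different smooth metrics, driven by the same control on an arbitrary open set. We assume neither the geometric control condition nor an ordering of the metrics. We prove that if no two metrics share a complex solution of the eikonal equation, then, in the optimal time, the invisible solutions form a finite dimensional space spanned by eigenfunctions. All other solutions are observed with the same logarithmic stability as for one equation. Under the same local assumption, and for every first order coupling, unique continuation of eigenfunctions is equivalent to approximate controllability of the wave system in large time, and to null controllability of the parabolic system in any time. Conversely, every smooth common eikonal produces counterexamples. For analytic metrics in dimension at least two, our assumption is therefore necessary and sufficient for these conclusions to hold regardless of the couplings and of the geometry outside the control region.
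\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^d$ be a smooth, bounded and connected open set, and let $\omega\subset\Omega$ be open and nonempty. By a \emph{metric} we mean a smooth field of real symmetric positive definite matrices on $\overline\Omega$. Given metrics $K_1,\dots,K_n$, we write
\[
\kappa_j=(\det K_j)^{-1/2},\qquad \Delta_{K_j}=\kappa_j^{-1}\operatorname{div}(\kappa_jK_j\nabla\,\cdot\,),\qquad p_j(x,\xi)=\xi\cdot K_j(x)\xi,
\]
where the dot product is extended bilinearly to $\C^d$. Our model problem is
\begin{equation}\label{eq:model}
\p_t^2u_j-\Delta_{K_j}u_j=b_jf\one_\omega\ \text{ in }]0,T[\times\Omega,\qquad 1\le j\le n,
\end{equation}
with one control $f$ and nonzero real constants $b_j$. All boundary conditions in this paper are homogeneous Dirichlet conditions.

We shall also allow couplings and several controls. Let $B\in C^\infty(\overline\Omega;\R^{n\times m})$, and let $Q$ be an $n\times n$ matrix of first order differential operators with complex coefficients in $C^\infty(\overline\Omega)$. With $\mathscr A=\diag(\Delta_{K_j})+Q$, we consider
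\begin{align}
\p_t^2u&=\mathscr Au+Bf\one_\omega,\label{eq:wave}\\
\p_ty&=\mathscr Ay+Bf\one_\omega,\label{eq:heat}
\end{align}
where $f\in L^2(]0,T[\times\omega)^m$. Let $H=\prod_jL^2(\Omega,\kappa_jdx)$, with norm $\|\cdot\|$. The adjoint $L$ of $\mathscr A$ in $H$ has the same form as $\mathscr A$, and the adjoint of the control operator is $B^*v={}^tB\,{}^t(\kappa_1v_1,\dots,\kappa_nv_n)$, restricted to $\omega$. We set $\h_0=(L^2\times H^{-1})^n$ and $\h_1=(H^1_0\times L^2)^n$. For $V\in\h_0$, we denote by $v$ the solution of $\p_t^2v=Lv$ with Cauchy data $V$, and we put
\[
\Obs_T(V)=\|B^*v\|_{L^2(]0,T[\times\omega)}.
\]

\begin{defi}[Invisible solutions]
We set $\I_T=\{V\in\h_0:\Obs_T(V)=0\}$.
\end{defi}
By duality, \eqref{eq:wave} is approximately controllable in $\h_1$ in time $T$ if and only if $\I_T=\{0\}$.

\begin{defi}[Invisible modes]
We denote by $\N$ the linear span of the generalized eigenfunctions $w$ of $L$ such that $B^*L^lw=0$ in $\omega$ for all $l\ge0$. The system has the \emph{unique continuation property of eigenfunctions} if $\N=\{0\}$.
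\end{defi}
This property means that no eigenfunction of $L$ satisfies $B^*w=0$ in $\omega$. It is also called the Fattorini--Hautus test \cite{Fa}. Since $\N\times\N\subset\I_T$, it is necessary for controllability.

Niu \cite{Niu} proved that \eqref{eq:model} is exactly controllable up to a finite dimensional space, and exactly controllable if $\N=\{0\}$. He assumes that $K_1>\dots>K_n$ in $\omega$, that each metric satisfies the geometric control condition (GCC), and that rays have no contact of infinite order with the boundary. He also showed that $\N$ can be nontrivial.

Without GCC, even one equation is in general not exactly controllable, and the natural substitute is the estimate
\begin{equation}\label{eq:log}
\dist_{\h_0}(V,\N\times\N)\le e^{C\mu}\Obs_T(V)+\frac C\mu\|V\|_{\h_1},\qquad V\in\h_1,\ \mu\ge1.
\end{equation}
The question of this paper is whether the obstruction to control is still finite dimensional and carried by eigenfunctions. The difficulty is that a mode of frequency $k$ may now be of size $e^{-Ck}$ in $\omega$. Cancellations between the components must be excluded at this scale, which defect measures do not see. We list the closest earlier results.
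\begin{itemize}
\item For one wave equation, GCC gives exact controllability \cite{BLR}. For an arbitrary $\omega$, uniqueness in the optimal time is due to Tataru \cite{Ta}. Estimate \eqref{eq:log} is due to Laurent and L\'eautaud \cite{LL}, after Lebeau \cite{Le} and Robbiano \cite{Ro}. These results require the observation of each component separately.
\item Waves with different speeds and one interior control are studied by Tebou \cite{Te}, Dehman, Le Rousseau and L\'eautaud \cite{DLL}, Lazar and Zuazua \cite{LaZ}, and Niu \cite{Niu}, under geometric conditions on $\omega$.
\item When the system is built from one elliptic operator and matrices independent of $x$, Kalman conditions allow an arbitrary $\omega$. See Ammar-Khodja, Benabdallah, Dupaix and Gonz\'alez-Burgos \cite{ABDG}, Lissy and Zuazua \cite{LiZ}, and the recent paper \cite{ALL}. Burq and Moyano \cite{BM} treat one metric with two boundary conditions.
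\item For parabolic systems with coefficients depending on $x$, sufficient conditions for null controllability come from a cascade structure \cite{GT}, from a control region which meets the boundary \cite{BCGT}, or from algebraic solvability \cite{CL,DL}. Duprez and Lissy \cite{DL} describe this case as widely open. Olive \cite{Ol} shows in an abstract setting that the Fattorini--Hautus test suffices once null controllability is known up to finite dimensional spaces. Establishing such a property is the main task here.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{s:main} contains the statements. Section \ref{s:prelim} turns our geometric assumption into an operator identity and recalls two known estimates. In Section \ref{s:hf} we prove the positive results. Section \ref{s:counter} is devoted to counterexamples. The algebraic part of the proof is in Appendix \ref{app}.

\subsection{Ideas of the proof}
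Invisible solutions satisfy an overdetermined system in $\omega$. By Gabber's theorem \cite{Ga}, its complex characteristic variety is involutive. If there is no common eikonal, it follows that some power of $L$ can be expressed through the observation, modulo terms of lower order.

We iterate this identity on nested balls, as in the proof of analytic regularity by Morrey and Nirenberg \cite{MN}. An unobserved solution of frequency $k$ is then smaller than every exponential of $k$ in a ball, whereas unique continuation gives a fixed exponential lower bound. Hence only bounded frequencies can be invisible, and the compactness argument of \cite{BLR} becomes available without GCC.

Since $L$ need not be self-adjoint, we cannot define the frequency by spectral projectors. We use instead the central index of the sequence $\|L^lw\|$, an idea borrowed from Wiman--Valiron theory \cite{Hay}.

\section{Main results}\label{s:main}
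\begin{defi}[Eikonal rank condition]
A \emph{phase} at $x_0\in\omega$ is a formal power series $\phi\in\C[[x-x_0]]$. It is an \emph{eikonal} of $K_j$ if $p_j(x,\nabla\phi)=1$, the coefficients being replaced by their Taylor series. We say that condition (E) holds at $x_0$ if, for every phase $\phi$ at $x_0$, the matrix
\[
\big[\,\diag\big(1-p_j(x,\nabla\phi)\big)\ \big|\ B(x)\,\big]
\]
has rank $n$ over the field of fractions of $\C[[x-x_0]]$.
\end{defi}
For the system \eqref{eq:model}, (E) says exactly that \emph{no two of the metrics have a common eikonal at $x_0$}. Let $\dist_j$ be the distance in $\overline\Omega$ associated with the Riemannian metric $K_j^{-1}$, and let
\[
T^*=2\max_j\ \sup_{x\in\Omega}\dist_j(x,\omega).
\]

\begin{thm}\label{thm:opt}
Suppose that $Q=0$ and that (E) holds at every point of a dense open subset of $\omega$. Then $\N$ is finite dimensional, and:
\begin{enumerate}
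\item for $T>T^*$, we have $\I_T=\N\times\N$ and \eqref{eq:log} holds;
\item for $T<T^*$, the space $\I_T$ is infinite dimensional.
\end{enumerate}
In particular, the system is approximately controllable in time $T>T^*$ if and only if it has the unique continuation property of eigenfunctions.
\end{thm}

\begin{rem}
If $K_j=c_j(x)^2I$ in \eqref{eq:model}, the assumption says only that no two speeds agree on an open subset of $\omega$. More generally, if $K_j=d_j(x)K(x)$, then (E) holds near every point where $(\diag(d_j),B)$ satisfies the Kalman rank condition, by the Hautus lemma. For anisotropic metrics the assumption is generic (Proposition \ref{prop:generic}).
\end{rem}

\begin{rem}
If $\N=\{0\}$, then \eqref{eq:log} implies by duality \cite{Ro} that the unit ball of $\h_1$ can be steered into the ball of radius $\varepsilon$ of $\h_0$ with controls of norm $e^{C/\varepsilon}$. This cost is already optimal for one equation \cite{Le}. For \eqref{eq:model}, we have $\N=\{0\}$ as soon as the spectra of the $\Delta_{K_j}$ are pairwise disjoint. No Diophantine condition on them is needed.
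\end{rem}

The next result allows every coupling, and it needs (E) only near one point.

\begin{thm}\label{thm:coupled}
Let $Q$ be arbitrary, and suppose that (E) holds on a nonempty open subset of $\omega$. Then $\N$ is finite dimensional, and:
\begin{enumerate}
\item there is $T_0$ such that, for $T\ge T_0$, we have $\I_T=\N\times\N$ and \eqref{eq:log} holds;
\item for every $T>0$, the data $y_0\in H$ which can be steered to zero in time $T$ by \eqref{eq:heat} are exactly the elements of $\N^\perp$. For $T\le1$, the control can be taken of norm at most $e^{C/T}\|y_0\|$.
\end{enumerate}
In particular, \eqref{eq:heat} is null controllable if and only if the Fattorini--Hautus test holds.
\end{thm}
We do not claim that the time $T_0$ is optimal.

We now turn to the converse, with $m=1$ and $B={}^t(b_1,\dots,b_n)$ as in \eqref{eq:model}. Let $K_1,\dots,K_n$ be metrics given on an open set $O\subset\R^d$. A \emph{realization} of them is a system as above, with any $\Omega$, $\omega$ and $Q$, such that a diffeomorphism from $\omega$ onto an open subset of $O$ carries its metrics to the given ones.

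\begin{thm}\label{thm:converse}
Let $d\ge2$, and suppose that $p_1(x,\nabla\phi)=p_2(x,\nabla\phi)=1$ for some $\phi\in C^\infty(O;\C)$. Then:
\begin{enumerate}
\item there is a realization with $\dim\N=\infty$;
\item there is a realization with $\N=\{0\}$ such that, for every $T>0$, \eqref{eq:log} is false and \eqref{eq:heat} is not null controllable.
\end{enumerate}
\end{thm}

\begin{coro}\label{cor:iff}
Let $d\ge2$, and let $K_1,\dots,K_n$ be real analytic on $O$. The following are equivalent:
\begin{enumerate}
\item no two of the equations $p_j(x,\nabla\phi)=1$ have a common complex valued analytic solution on a nonempty open subset of $O$;
\item every realization has $\dim\N<\infty$;
\item every realization with $\N=\{0\}$ satisfies \eqref{eq:log} for some $T$;
\item for every realization with $\N=\{0\}$, the system \eqref{eq:heat} is null controllable.
\end{enumerate}
\end{coro}

The ordering assumption of \cite{Niu} excludes real common eikonals, but not complex ones. It cannot replace (E), even when $Q=0$.

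\begin{prop}\label{prop:ordered}
For every $d\ge2$, there is a system \eqref{eq:model} on the unit ball, with $n=2$, such that $K_1>K_2$ in $\omega$ and $\dim\N=\infty$.
\end{prop}

\section{Geometric Preliminaries}\label{s:prelim}
\subsection{A local Kalman identity}
\begin{defi}
An open ball $U$ with $\overline U\subset\omega$ is a \emph{Kalman ball} if there are integers $N\ge1$, $J\ge0$ and matrix differential operators $S,R_0,\dots,R_J$, with smooth coefficients near $\overline U$, such that
\begin{equation}\label{eq:K}
L^N=S+\sum_{i=0}^JR_iB^*L^i\ \text{ near }\overline U,\qquad \operatorname{ord}S\le2N-1.
\end{equation}
\end{defi}

\begin{prop}\label{prop:alg}
If (E) holds on an open set $\omega_0\subset\omega$, then the centers of Kalman balls are dense in $\omega_0$. If the $K_j$ and $B$ are analytic in $\omega_0$, it suffices to assume the rank condition for convergent phases.
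\end{prop}
The proof is given in Appendix \ref{app}. The rest of the paper uses (E) only through \eqref{eq:K}.

\begin{rem}
For conformal metrics the identity is elementary. Let $K_j=d_jK$ and $D=\diag(d_j)$, and assume the Kalman condition at a point. Near this point, $D^n=\sum_{i<n}M_iB^*D^i$ with smooth matrices $M_i$. Then $L^n-\sum_{i<n}M_i\Delta_K^{n-i}B^*L^i$ has order less than $2n$.

Algebraic solvability \cite{CL,DL} corresponds to the stronger identity $\mathrm{Id}=\sum R_iB^*L^i$, which forces $\N=\{0\}$.
\end{rem}

\begin{prop}\label{prop:generic}
Consider \eqref{eq:model} and fix $x_0\in\omega$. Condition (E) holds near $x_0$ for an open dense set of $n$-tuples of metrics. Hence it holds on a dense open subset of $\omega$ for a residual set of $n$-tuples.
\end{prop}
\begin{proof}
It is enough to treat one pair. If $\phi$ is a common eikonal of $K_1,K_2$ at $x$, then $\nabla\phi(x)\ne0$ and all iterated Poisson brackets of $p_1,p_2$ vanish at $(x,\nabla\phi(x))$. So it suffices that the forms $\xi\mapsto H_{p_1}^lp_2(x_0,\xi)$, $1\le l\le d$, have a nonzero resultant. This condition is open in $x_0$ and in the metrics.

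Add to $p_2$ a term $q$ which is quadratic in $\xi$ and homogeneous of degree $l$ in $x-x_0$. The first $l-1$ forms do not change, and the $l$-th one is increased by $(2K_1(x_0)\xi\cdot\p_x)^lq$, which is an arbitrary real form of degree $l+2$. Taking $l=1,\dots,d$ in turn, we see that the condition is dense.
\end{proof}

\subsection{Known estimates}
We write $\|\cdot\|_U$ for the norm of $L^2(U)$. The operator $L$, with domain $(H^2\cap H_0^1)^n$, has compact resolvent and generates an analytic semigroup. For $l\ge1$ we have
\begin{equation}\label{eq:std}
\|w\|_{H^{2l}}\le C_l\sum_{i\le l}\|L^iw\|\quad(w\in D(L^l)),\qquad \|L^le^{tL}\|\le(Cl/t)^l\quad(0<t\le1).
\end{equation}
We use two results in which all components are observed. Let $U\subset\Omega$ be open and nonempty. First,
\begin{equation}\label{eq:FI}
\|e^{TL}w\|\le e^{C/T}\|e^{tL}w\|_{L^2(]0,T[\times U)},\qquad w\in H,\ 0<T\le1.
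\end{equation}
This is the observability inequality of Fursikov and Imanuvilov \cite{FI}. For systems, one adds the scalar Carleman estimates with a common weight and absorbs $Q$; see \cite{FG,GT}.

Second, let $Q=0$ and $T>2\max_j\sup_x\dist_j(x,U)$. By \cite[Theorem 1.1]{LL}, applied to each component, there are $C,\mu_0$ such that
\begin{equation}\label{eq:LL}
\|V\|_{\h_0}\le e^{C\mu}\|v\|_{L^2(0,T;H^1(U))}+\frac C\mu\|V\|_{\h_1},\qquad V\in\h_1,\ \mu\ge\mu_0.
\end{equation}

\section{High Frequency Estimates}\label{s:hf}
For an integer $k\ge1$ and $w\in D(L^{3k})$, we define
\begin{gather*}
\E_k(w)=\max_{0\le l\le3k}k^{-2l}\|L^lw\|,\qquad \Ob_k(w)=\max_{0\le l\le3k}k^{-2l}\|B^*L^lw\|_\omega,\\
\Rem_k(w)=k^{-2k}\|w\|+\max_{k\le l\le3k}k^{-2l}\|L^lw\|.
\end{gather*}
Constants never depend on $k$ or $w$.

\subsection{A superexponential estimate in a Kalman ball}
\begin{lem}\label{lem:local}
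Let $U$ be a Kalman ball and $U'$ a smaller concentric ball. For every $\eta\in]0,1[$ there is $k_0$ such that, for $k\ge k_0$ and $w\in D(L^{3k})$,
\[
\max_{k\le j\le2k}k^{-2j}\|L^jw\|_{U'}\le\eta^k\E_k(w)+\eta^{-2k}\Ob_k(w).
\]
\end{lem}
\begin{proof}
Let $U_r$ be the concentric ball of radius $r$, with $U'=U_{r_0}$ and $U=U_{r_1}$. Put $h=(r_1-r_0)/k$. We apply the interior elliptic estimate for $L^N$ on balls of radius $h$, rescaled to radius one, and sum over a cover with bounded overlap. For $r_0\le r\le r_1-h$ this gives
\begin{equation}\label{eq:ell}
\|g\|_{H^{2N-1}(U_r)}\le C\big(h\|L^Ng\|_{U_{r+h}}+h^{1-2N}\|g\|_{U_{r+h}}\big).
\end{equation}
Let $M$ bound the orders of the $R_i$, and abbreviate $\E=\E_k(w)$, $\Ob=\Ob_k(w)$. For $l\le2k+J$ and $k\ge J+M$, interpolation and \eqref{eq:std} give
\[
\|B^*L^lw\|_{H^M(U)}^2\le C\|B^*L^lw\|_U\|L^lw\|_{H^{2M}}\le Ck^{4l+2M}\Ob\E.
\]
Set $a_j(r)=k^{-2j}\|L^jw\|_{U_r}$. For $N\le j\le2k$, we apply \eqref{eq:K} to $g=L^{j-N}w$ and estimate $Sg$ by \eqref{eq:ell}. We obtain
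\[
a_j(r)\le\frac Ck\big(a_j(r+h)+a_{j-N}(r+h)\big)+Ck^{2J+M}\sqrt{\Ob\E}.
\]
Starting from $r=r_0$ and $k\le j\le2k$, this inequality can be iterated $\nu=\lfloor k/N\rfloor$ times. For $k\ge4C$ the result is
\[
a_j(r_0)\le(2C/k)^\nu\E+2Ck^{2J+M}\sqrt{\Ob\E}.
\]
For large $k$ we have $(2C/k)^\nu\le\eta^k/2$, and Young's inequality concludes the proof.
\end{proof}

\subsection{A stationary observability inequality}
\begin{prop}\label{prop:stat}
Suppose that there is a Kalman ball. Then $\N$ is finite dimensional, and there are $C,k_0$ such that
\begin{equation}\label{eq:stat}
\dist_H(w,\N)\le C^k\big(\Ob_k(w)+\Rem_k(w)\big),\qquad k\ge k_0,\ w\in D(L^{3k}).
\end{equation}
\end{prop}
We fix $U'$ as in Lemma \ref{lem:local} and divide the proof into four steps.

\subsubsection{Step 1: Observation of all components}
We claim that there is $C_1\ge1$ such that, for $k\ge2$ and $w\in D(L^k)$,
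\begin{equation}\label{eq:full}
\|w\|\le C_1^k\Big(\max_{0\le l<k}k^{-2l}\|L^lw\|_{U'}+k^{-2k}\|L^kw\|\Big).
\end{equation}
Let $z(s)=e^{sL}w$ and $t=1/k$, and note that $t^l/l!\le e^kk^{-2l}$. Taylor's formula at $s=2t$ and \eqref{eq:std} give
\[
\|w\|\le\sum_{l<k}\frac{(2t)^l}{l!}\|L^le^{tL}z(t)\|+C\frac{(2t)^k}{k!}\|L^kw\|\le C^k\big(\|z(t)\|+k^{-2k}\|L^kw\|\big).
\]
By \eqref{eq:FI} and Taylor's formula at $s=0$,
\[
\|z(t)\|\le e^{Ck}\sup_{s\le t}\|z(s)\|_{U'}\le e^{Ck}\Big(\sum_{l<k}\frac{t^l}{l!}\|L^lw\|_{U'}+C\frac{t^k}{k!}\|L^kw\|\Big).
\]
This proves \eqref{eq:full}.

\subsubsection{Step 2: Vectors with a large central index}
Let $\rho_0=1/(32C_1)$ and $0<\rho\le\rho_0$. Put $\gamma_l=\rho^ll^{2l}$, with $\gamma_0=1$. We say that $j$ is \emph{central} for $w$ in an interval of integers if $l\mapsto\|L^lw\|/\gamma_l$ attains its maximum over this interval at $j$.

\begin{lem}\label{lem:central}
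There are $j_0\ge2$ and $C$, depending on $\rho$, such that if $j\ge j_0$ is central for $w$ in $[0,3j]$, then $\|L^jw\|/\gamma_j\le C^j\Ob_j(w)$.
\end{lem}
\begin{proof}
Let $a=j^{-2j}\|L^jw\|$. For $l\le3j$ we have $j^{-2l}\|L^lw\|\le\rho^{l-j}(l/j)^{2l}a$. In particular,
\[
\E_j(w)\le(3^6/\rho)^ja,\qquad j^{-4j}\|L^{2j}w\|\le(16\rho)^ja.
\]
We apply \eqref{eq:full} to $L^jw$ with $k=j$. Since $16\rho C_1\le1/2$, its last term is absorbed. Lemma \ref{lem:local} then gives, for $j$ large,
\[
a\le2C_1^j\max_{j\le l<2j}j^{-2l}\|L^lw\|_{U'}\le2(3^6C_1\eta/\rho)^ja+2(C_1/\eta^2)^j\Ob_j(w).
\]
It remains to choose $\eta=\rho/(4\cdot3^6C_1)$.
\end{proof}

\subsubsection{Step 3: Description of the space $\N$}
Let $\N'$ be the space of all $w\in\bigcap_lD(L^l)$ such that
\[
B^*L^lw=0\text{ in }\omega\text{ for every }l,\qquad \limsup_{l\to\infty}\big(\|L^lw\|/l^{2l}\big)^{1/l}\le\rho_0/2.
\]
It is invariant under $L$ and contains $\N$. Take $\rho=\rho_0$. For $w\in\N'\setminus\{0\}$, the sequence $\|L^lw\|/\gamma_l$ tends to zero, so it has a positive maximum at some index $j$. Since $\Ob_k(w)=0$ for all $k$, Lemma \ref{lem:central} shows that $j<j_0$. Therefore
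\[
\|L^{j_0}w\|\le C\max_{l<j_0}\|L^lw\|,\qquad w\in\N'.
\]
The embedding $D(L^{j_0})\subset D(L^{j_0-1})$ is compact, so $\N'$ is finite dimensional. Being invariant, it is spanned by generalized eigenfunctions. Thus $\N'=\N$. We denote by $\Pi$ the orthogonal projector of $H$ onto $\N$.

\subsubsection{Step 4: Proof of \eqref{eq:stat}}
We have $\Ob_k(w-\Pi w)=\Ob_k(w)$ and $\Rem_k(\Pi w)\le C^kk^{-2k}\|w\|$, so we may assume that $w\perp\N$. Now take $\rho=\rho_0/2$ and the corresponding $j_0$. Let $j$ be central for $w$ in $[0,3k]$, so that $\|w\|\le\|L^jw\|/\gamma_j$. There are three cases.

If $j\ge k$, then $\|w\|\le\rho^{-3k}\Rem_k(w)$.

If $j_0\le j<k$, then Lemma \ref{lem:central} gives
\[
\|w\|\le C^j\Ob_j(w)\le C^k(k/j)^{6j}\Ob_k(w)\le C^ke^{6k}\Ob_k(w).
\]

For $j<j_0$, we claim that there is an integer $\nu\ge j_0$ such that
\begin{equation}\label{eq:compact}
\|L^jw\|/\gamma_j\le\nu\max_{l\le3\nu}\|B^*L^lw\|_\omega
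\end{equation}
whenever $w\perp\N$ has a central index $j<j_0$ in $[0,3\nu]$. Otherwise, after extraction, there are a fixed $j$ and vectors $w_\nu\perp\N$ with
\[
\|L^jw_\nu\|=\gamma_j,\qquad\|L^lw_\nu\|\le\gamma_l,\qquad\|B^*L^lw_\nu\|_\omega\le1/\nu\qquad(l\le3\nu).
\]
By compactness, a subsequence converges in every $D(L^l)$. Its limit is nonzero and belongs to $\N'\cap\N^\perp$, which contradicts Step 3. For $k\ge\nu$, \eqref{eq:compact} gives $\|w\|\le\nu k^{6\nu}\Ob_k(w)$. This completes the proof of Proposition \ref{prop:stat}.\qed

\subsection{Proof of Theorem \ref{thm:coupled}}
By Proposition \ref{prop:alg} there is a Kalman ball, so Proposition \ref{prop:stat} applies.

We first note that if \eqref{eq:log} holds in time $T'$, then $\I_T=\N\times\N$ for $T>T'$. Indeed, time regularizations of an element of $\I_T$ belong to $\h_1\cap\I_{T'}$. Letting $\mu\to\infty$ in \eqref{eq:log}, we see that they lie in $\N\times\N$, which is closed.

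\subsubsection{Step 1: The wave system}
Let $R\ge32$, $T=2R+1$ and $I=]R,R+1[$. With $\sinc s=\sin s/s$, put
\[
\Lambda=\frac{16k}R,\qquad q(\tau)=\sinc^2(\tau/\Lambda),\qquad\sigma=\sum_{j=4k}^{8k}\binom{8k}jq^j(1-q)^{8k-j}.
\]
For real $\tau$, this is the probability of at least $4k$ successes in $8k$ independent trials. Hence
\begin{equation}\label{eq:filter}
0\le\sigma\le\min\big(1,(2\Lambda/|\tau|)^{8k}\big),\qquad1-\sigma\le2(1-q)\le2|\tau|/\Lambda,
\end{equation}
where the second bound comes from Markov's inequality. Moreover, $\sigma$ is entire of exponential type at most $R$. It is therefore the Fourier transform of a function $\theta\in C^{6k}(\R)$ supported in $[-R,R]$.

Let $V\in\h_1$, and let $w=\theta*v$ be the convolution in time. Then $w(t)\in D(L^{3k})$ and $L^lw=\p_t^{2l}w$ for $l\le3k$. On $I$, the function $w$ depends only on $v|_{]0,T[}$. By Plancherel's theorem and \eqref{eq:filter}, for $l\le3k$,
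\[
k^{-2l}\|L^lw\|_{L^2(I;H)}\le(32/R)^{2l}\|v\|_{L^2(0,T;H)},\qquad k^{-2l}\|B^*L^lw\|_{L^2(I\times\omega)}\le\Obs_T(V).
\]
We apply \eqref{eq:stat} to $w(t)$ and take the norm in $L^2(I)$. The constant in \eqref{eq:stat} does not depend on $R$. So we can fix $R$ such that, for all large $k$,
\[
\|(1-\Pi)w\|_{L^2(I;H)}\le C^k\Obs_T(V)+e^{-k}\|v\|_{L^2(0,T;H)}.
\]
The second bound in \eqref{eq:filter}, applied to a smooth time cutoff of $v$, gives $\|v-w\|_{L^2(I;H)}\le Ck^{-1}\|V\|_{\h_1}$. Thus
\begin{equation}\label{eq:L2}
\|(1-\Pi)v\|_{L^2(I;H)}\le C^k\Obs_T(V)+Ck^{-1}\|V\|_{\h_1}.
\end{equation}

We also have $\|V\|_{\h_0}\le C\|v\|_{L^2(I;H)}$. Indeed, the equation bounds $\p_t^2v$ in $L^2(I;D(\mathscr A)')$, interpolation bounds $\p_tv$ in $L^2(I;H^{-1})$, and the wave group is bounded on $\h_0$ for bounded times. The map $V\mapsto\Pi v$ is compact from $\h_0$ to $L^2(I;H)$, and the kernel of $V\mapsto(1-\Pi)v|_I$ is $\N\times\N$. By Peetre's lemma, the left side of \eqref{eq:L2} controls $\dist_{\h_0}(V,\N\times\N)$. This proves \eqref{eq:log}, and assertion (1) follows with $T_0=2R+2$.

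\subsubsection{Step 2: The parabolic system}
Let $0<T\le1$, $z(t)=e^{tL}z_0$ and $\delta(t)=\dist_H(z(t),\N)$. Subtracting $e^{tL}\Pi z_0$ changes neither $\delta$ nor $B^*z|_\omega$, so we may assume that $\|z_0\|=\delta(0)$. By \eqref{eq:std}, there is $C_2\ge2$ such that, if $\varepsilon=C_2/(kT)\le1$, then
\[
k^{-2l}\|L^lz(t)\|\le\varepsilon^k\delta(0),\qquad T/2\le t\le T,\quad k\le l\le4k.
\]
In particular, $\Rem_k(z(T))\le C\varepsilon^k\delta(0)$.

Consider $g(s)=B^*z(T-s/k)|_\omega$ for $0\le s\le1$, and let $g_0$ be its Taylor polynomial of degree $4k-1$ at $0$. The last display gives $\sup_s\|g-g_0\|_\omega\le C^k\varepsilon^k\delta(0)$. Expanding in Legendre polynomials, we see that the coefficients of $g_0$ are bounded by $C^k\|g_0\|_{L^2(]0,1[\times\omega)}$. These coefficients are $(-k)^{-l}B^*L^lz(T)/l!$, and $l!\le(3k)^l$ for $l\le3k$. Hence
\[
\Ob_k(z(T))\le C^k\big(\|B^*z\|_{L^2(]0,T[\times\omega)}+\varepsilon^k\delta(0)\big).
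\]
We insert these bounds in \eqref{eq:stat}, with $k=\lceil C_3/T\rceil$ and $C_3$ large. For some $a>0$ independent of $T$, we get
\[
\delta(T)^2\le e^{a/T}\int_0^T\|B^*z\|_\omega^2\,dt+e^{-1/T}\delta(0)^2.
\]

We conclude by Miller's telescoping argument \cite{Mi}. Let $t_i=(a/(a+1))^iT$ and $\ell_i=t_i-t_{i+1}$. The last inequality, applied on $[t_{i+1},t_i]$, reads
\[
e^{-a/\ell_i}\delta(t_i)^2-e^{-a/\ell_{i+1}}\delta(t_{i+1})^2\le\int_{t_{i+1}}^{t_i}\|B^*z\|_\omega^2\,dt.
\]
Summing over $i$ gives $\delta(T)\le e^{C/T}\|B^*z\|_{L^2(]0,T[\times\omega)}$. For $y_0\in\N^\perp$ we have $|(y_0,z(T))|\le\|y_0\|\delta(T)$, so duality provides the required control.

Conversely, if $y_0$ can be steered to zero in some time $T>0$, then $y_0$ is orthogonal to $e^{TL}\N=\N$.\qed

\subsection{Proof of Theorem \ref{thm:opt}}
Proposition \ref{prop:stat} shows that $\dim\N<\infty$. If $T<T^*$, some ball lies at $\dist_j$-distance greater than $T/2$ from $\omega$. Take a solution whose only nonzero component is the $j$-th one, with data at time $T/2$ supported in this ball. It is invisible by finite speed of propagation. This proves (2).

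To prove (1), it suffices to establish \eqref{eq:log} for every $T>T^*$. The operator $A=\sqrt{-L}$ is self-adjoint and positive. For $s=0,1$, we equip $\h_s$ with the conserved norm $\|V\|_s^2=\|A^sv_0\|^2+\|A^{s-1}v_1\|^2$.

Fix $T^*<T_1<T_2<T$ and $\epsilon=\min(1,(T_2-T_1)/2)$. By Proposition \ref{prop:alg} and compactness, there are finitely many Kalman balls whose centers form a set $X$ with $2\max_j\sup_x\dist_j(x,X)<T_1$. In each of them we take two smaller concentric balls, and we call their unions $U''\Subset U'$. Then Lemma \ref{lem:local} holds for $U'$, and \eqref{eq:LL} holds for $U''$ in time $T_1$.

\subsubsection{Step 1: One frequency band}
Let $I=]\epsilon,\epsilon+T_1[$ and
\[
\sigma(\tau)=\sinc^{8k}\Big(\frac{\epsilon\tau}{8k}\Big),\qquad\beta(\tau)=(\tau/k)^{2k}\sigma(\tau).
\]
The function $\sigma$ has exponential type $\epsilon$, and $0\le\sigma\le\min(1,(8k/(\epsilon|\tau|))^{8k})$. Since it is even, $w=\sigma(A)v$ is also the time convolution of $v$ with a kernel supported in $[-\epsilon,\epsilon]$. As before,
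\[
\|\E_k(w)\|_{L^2(I)}\le C^k\|V\|_0,\qquad\|\Ob_k(w)\|_{L^2(I)}\le C^k\Obs_{T_2}(V).
\]
The function $\tilde w=k^{-2k}A^{2k}w$ is the solution with data $W=\beta(A)V$. We use Lemma \ref{lem:local} with $j=k$ and $j=k+1$, and the interior elliptic estimate. For $k\ge k_0(\eta)$, we obtain
\[
\|\tilde w\|_{L^2(I;H^1(U''))}\le C^k\big(\eta^k\|V\|_0+\eta^{-2k}\Obs_{T_2}(V)\big),
\]
with $C$ independent of $\eta$. For $R\ge1$, splitting the spectrum at $Rk$ gives
\[
\|W\|_1\le Rk\|W\|_0+k(8/\epsilon)^{8k}R^{-5k}\|V\|_0.
\]
We apply \eqref{eq:LL} to $\tilde w$ on $I$. We take for $\mu$ a fixed large multiple of $Rk$, so that the term $Rk\|W\|_0$ is absorbed. This yields
\[
\|W\|_0\le e^{CRk}\big(\eta^k\|V\|_0+\eta^{-2k}\Obs_{T_2}(V)\big)+(8/\epsilon)^{8k}R^{-5k}\|V\|_0.
\]
On $[k,2k]$ we have $\beta\ge\sinc^{8k}(1/4)\ge2^{-k}$. Choosing first $R$ large and then $\eta$ small, we find $k_1\ge2$ such that
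\begin{equation}\label{eq:band}
\|\one_{[k,2k]}(A)V\|_0\le C^k\Obs_{T_2}(V)+2^{-k}\|V\|_0,\qquad k\ge k_1.
\end{equation}
Suppose that $V\in\h_1$ has its spectrum in $[k_1,\infty[$. We sum \eqref{eq:band} over $k_1\le k\le\mu$, and we use $\sum_{k\ge2}2^{-k}=1/2$ and $\|\one_{]\mu,\infty[}(A)V\|_0\le\mu^{-1}\|V\|_1$. We get
\begin{equation}\label{eq:high}
\|V\|_0\le e^{C\mu}\Obs_{T_2}(V)+\frac2\mu\|V\|_1.
\end{equation}

\subsubsection{Step 2: The low frequencies}
We remove them by a device of Haraux \cite{Har}. Exponentials are linearly independent, so there is $\chi\in C_0^\infty(]0,T-T_2[)$ such that $\int\chi(s)e^{\pm is\tau}ds=1$ for each eigenvalue $\tau<k_1$ of $A$. For any $V\in\h_1$, the solution
\[
\tilde v(t)=v(t)-\int\chi(s)v(t+s)\,ds
\]
has data $\tilde V$ with spectrum in $[k_1,\infty[$. Moreover, $\Obs_{T_2}(\tilde V)\le C\Obs_T(V)$ and $\|\tilde V\|_1\le C\|V\|_1$.

Choose $k_2$ such that $|\int\chi(s)e^{is\tau}ds|\le1/2$ for $|\tau|\ge k_2$, and let $V'=\one_{[k_2,\infty[}(A)V$. Then $\|V'\|_0\le2\|\tilde V\|_0$, and \eqref{eq:high} bounds $\|V'\|_0$ by the right side of \eqref{eq:log}.

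The remainder $V-V'$ lies in a fixed finite dimensional space, on which $B^*v$ is a trigonometric polynomial in $t$. The kernel of $\Obs_T$ on this space is therefore contained in $\N\times\N$. Hence
\[
\dist_{\h_0}(V-V',\N\times\N)\le C\Obs_T(V-V')\le C\big(\Obs_T(V)+\|V'\|_0\big).
\]
This proves \eqref{eq:log}.\qed

\section{Counterexamples}\label{s:counter}
\subsection{Proof of Theorem \ref{thm:converse}}
It is enough to treat $n=2$. Indeed, the other metrics can then be extended arbitrarily, and the other components of $L$ can be taken equal to $\Delta_{K_j}+c_j$, with constants $c_j$ chosen so that no new coincidence of eigenvalues appears.

We shall construct $L=\diag(L_1,L_2)$ for the observation $b_1v_1+b_2v_2$. Replacing $L_j$ by $\kappa_j^{-1}L_j\kappa_j$ then restores the densities in $B^*$, without changing the metrics.

\subsubsection{Step 1: Extension of the eikonal}
Write $\phi=\varphi+i\psi$. The eikonal equations say that
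\[
p_j(x,\nabla\varphi)=1+p_j(x,\nabla\psi),\qquad\nabla\varphi\cdot K_j\nabla\psi=0.
\]
On a smaller open set, either $\psi$ is constant or $\nabla\varphi$ and $\nabla\psi$ are independent. After subtracting a constant from $\phi$, we can thus choose coordinates $x=(x_1,x')$ near $0$ in which $\phi=x_1+i\psi(x')$. Let $\omega$ be a very small ball centered at $0$, and let $D$ be the unit ball of $\R^{d-1}$.

By a cutoff away from $\overline\omega$, we may assume that $\psi$ is supported in $\{|x'|<1/4\}$. The metric $K_0=\diag(1+|\nabla\psi|^2,1,\dots,1)$ admits $\phi$ as an eikonal, and this property is preserved by convex combinations. Using a partition of unity, we extend $K_1,K_2$ from $\omega$ to $\R\times\overline D$ so that $\phi$ is an eikonal everywhere and $K_j=K_0$ for $|x|\ge1/4$.

Choose $a\in C^\infty(\overline D)$, positive in $D$, equal to $1$ for $|x'|\le1/2$, and equal to the first Dirichlet eigenfunction near $\p D$. Then $\Delta a/a$ is smooth on $\overline D$. The operators
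\[
P_j=\Delta_{K_j}-(\Delta_{K_j}\phi)\,\p_{x_1}-\Delta a/a
\]
satisfy
\begin{equation}\label{eq:beam}
P_j(ae^{i\tau\phi})=-\tau^2ae^{i\tau\phi},\qquad\tau\in\C.
\end{equation}
This follows from the eikonal equation where $a=1$. Elsewhere it holds because $K_j=I$ and $\phi=x_1$.

Let $G=]1/2,1[\times D'$, where $D'$ is a ball in $\{1/4<|x'|<1/2\}$. Let $\mathcal Y$ be the Fr\'echet space of smooth complex vector fields which are supported in $\overline G$ and have no $\p_{x_1}$ component. They annihilate $ae^{i\tau\phi}$.

We take $\Omega=(\R/2\pi\Z)\times D$, which embeds in $\R^d$. Let $L_1$ be $P_1$ on $[-\pi,\pi]\times D$ with periodic conditions in $x_1$. For $(s,Y)\in[3,4]\times\mathcal Y$, let $L_2^{s,Y}$ be $P_2+Y$ on $[-s,s]\times D$ with antiperiodic conditions in $x_1$. We regard $L_2^{s,Y}$ as an operator on $\Omega$ by a change of the variable $x_1$ and multiplication by a unimodular function. Both are chosen smooth in $s$ and trivial for $|x_1|\le1$.

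By \eqref{eq:beam}, $ae^{i\tau\phi}$ is an eigenfunction of $L_1$ for $\tau\in\Z$, and of $L_2^{s,Y}$ for $\tau\in\Sigma_s=\frac\pi{2s}(2\Z+1)$. For a dense set of $s$, the set $\Z\cap\Sigma_s$ is infinite. For these $s$ and every $Y$, we have $\dim\N=\infty$. This proves (1).

\subsubsection{Step 2: The spectra are generically disjoint}
Fix an eigenvalue $\lambda$ of $L_1$. The set of $(s,Y)$ for which $\lambda$ is not an eigenvalue of $L_2^{s,Y}$ is open. Let us show that it is dense. For all but countably many $s$, we have $\lambda\ne-\tau^2$ for every $\tau\in\Sigma_s$. Fix such an $s$, and suppose that $\lambda$ is an eigenvalue for all $Y$ in an open set. In this set, choose $Y$ so that the eigenspace has minimal dimension. Let $(e_i)$ and $(e_i^*)$ be bases of the kernels of $L_2^{s,Y}-\lambda$ and of its adjoint.

By the Lyapunov--Schmidt reduction, the eigenspace for $Y+\varepsilon Y'$ is isomorphic to the kernel of a square matrix $\varepsilon\big((Y'e_i,e_j^*)\big)_{i,j}+O(\varepsilon^2)$. By minimality this matrix vanishes. Thus $(Y'e_1,e_1^*)=0$ for all $Y'\in\mathcal Y$. Since $e_1^*$ vanishes on no open set, $\nabla_{x'}e_1=0$ in $G$, and consequently $\p_{x_1}^2e_1=\lambda e_1$ in $G$.

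Extend $e_1$ antiperiodically to $\R\times D$. By \eqref{eq:beam} and elliptic unique continuation,
\[
e_1=a\big(c_1e^{i\tau\phi}+c_2e^{-i\tau\phi}\big)\ \text{ with }\tau^2=-\lambda,
\]
or $e_1=a(c_1+c_2\phi)$ if $\lambda=0$. Antiperiodicity forces $\tau\in\Sigma_s$, a contradiction.

Hence the two spectra are disjoint for a residual set of $(s,Y)$. For these parameters, an eigenfunction of $L$ has only one nonzero component, which cannot vanish in $\omega$. So $\N=\{0\}$.

\subsubsection{Step 3: Observability generically fails}
For integers $T,C\ge1$, consider the set of $(s,Y)$ such that
\[
\|e^{TL}w\|\le C\|B^*e^{tL}w\|_{L^2(]0,T[\times\omega)}\qquad\text{for all }w,
\]
and the set of $(s,Y)$ such that
\[
\|V\|_{\h_0}\le e^{C\mu}\Obs_T(V)+C\mu^{-1}\|V\|_{\h_1}\qquad\text{for all }V\text{ and }\mu\ge1.
\]
These sets are closed, because solutions depend continuously on the coefficients. They have empty interior, because they contain no parameter with $\N\ne\{0\}$, and such parameters are dense by Step 1. By Baire's theorem, some point of the residual set of Step 2 lies in none of them. This proves (2).\qed

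\subsection{Proof of Corollary \ref{cor:iff}}
Assume (1). We apply the analytic part of Proposition \ref{prop:alg} in the coordinates of $O$. An identity of the form \eqref{eq:K} is preserved by changes of coordinates, so every realization has a Kalman ball. The proof of Theorem \ref{thm:coupled} then gives (2), (3) and (4). If (1) fails, Theorem \ref{thm:converse} contradicts each of them.\qed

\subsection{Proof of Proposition \ref{prop:ordered}}
Let $\omega=\{|x|<1/2\}$ and $0<\mu_1<\mu_2\le1$. Choose diffeomorphisms $\Phi_j$ from $\overline\Omega$ onto the hemisphere $\{(y,z)\in\R^d\times\R:|y|^2+z^2=1,\ z\ge0\}$ such that
\[
\Phi_j(x)=\big(\mu_jx,\,z_j(x)\big),\qquad z_j(x)=(1-\mu_j^2|x|^2)^{1/2},\qquad x\in\omega.
\]
Let $K_j^{-1}$ be the pullback of the round metric. In $\omega$ we have $K_j=\mu_j^{-2}I-x\otimes x$ and $\kappa_j=\mu_j^d/z_j$. In particular $K_1>K_2$ there.

Let $h$ be a homogeneous harmonic polynomial of degree $k$ on $\R^d$. Then $zh(y)$ is a spherical harmonic which vanishes on the equator. Its pullback $v_j$ is a Dirichlet eigenfunction of $-\Delta_{K_j}$ with eigenvalue $(k+1)(k+d)$, and
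\[
\kappa_jv_j=\mu_j^{d+k}h(x)\quad\text{in }\omega.
\]
So $(b_2\mu_2^{d+k}v_1,\,-b_1\mu_1^{d+k}v_2)\in\N$. For $d\ge2$ such polynomials exist in every degree, and $\dim\N=\infty$. The common eikonal in this example is $i\log(x_1+ix_2)$.\qed

\appendix
\section{Proof of Proposition \ref{prop:alg}}\label{app}
We use the following theorem of Gabber \cite{Ga}. Let $\mathscr D$ be a filtered ring such that $\gr\mathscr D$ is a commutative Noetherian $\mathbb Q$-algebra. Let $\mathscr M$ be a filtered $\mathscr D$-module such that $\gr\mathscr M$ is finitely generated. Then the radical $\mathfrak J$ of the annihilator of $\gr\mathscr M$ is closed under the Poisson bracket.

The same is then true of every minimal prime $\mathfrak p$ over $\mathfrak J$. Indeed, there is $e\notin\mathfrak p$ with $e\mathfrak p\subset\mathfrak J$, and $\{ef,eg\}\equiv e^2\{f,g\}$ modulo $\mathfrak p$ for $f,g\in\mathfrak p$.

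\subsection*{Step 1: A field of smooth germs}
Consider the $\mathbb Q$-algebra generated by the entries of the $K_j$ and of $B$, the functions $\kappa_j$, the coefficients of $L$, and all their derivatives. It is countable. For each of its elements, the boundary of the zero set is nowhere dense. By Baire's theorem, the points of $\omega_0$ which lie on none of these boundaries are dense. We fix such a point $x_0$ and show that it is the center of a Kalman ball.

Each element of the algebra either is nonzero at $x_0$ or vanishes near $x_0$. Hence the quotients of the germs at $x_0$ form a field $\F$ of smooth germs. This field is stable under differentiation, and evaluation at $x_0$ embeds it in $\C$. Let $\F_0\subset\F$ be the subfield generated by the entries of the $K_j$ and of $B$ and their derivatives.

\subsection*{Step 2: The module of the overdetermined system}
Let $\mathscr D=\F\langle\p_1,\dots,\p_d\rangle[\lambda]$, where $\lambda$ is a central variable. We give degree $1$ to the $\p_i$ and degree $2$ to $\lambda$. Then $\gr\mathscr D=\F[\xi,\lambda]$, with the usual Poisson bracket in $(x,\xi)$. Let $\mathscr M$ be the quotient of $\mathscr D^n$ by the left submodule generated by the rows of $\lambda-L$ and of $B^*$. We equip it with the quotient filtration.

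Suppose that $\lambda\in\mathfrak J$. Then for some $N\ge1$ there are matrices over $\mathscr D$ such that
\[
\lambda^NI=S(\lambda)+X(\lambda)(\lambda-L)+R(\lambda)B^*,\qquad\deg S(\lambda)\le2N-1.
\]
We apply the substitution $\sum_iZ_i\lambda^i\mapsto\sum_iZ_iL^i$. It annihilates $X(\lambda)(\lambda-L)$ and gives \eqref{eq:K}. Only finitely many germs are involved, so the identity holds on a ball centered at $x_0$.

\subsection*{Step 3: Construction of a phase}
Suppose now that $\lambda\notin\mathfrak J$. Then some minimal prime over $\mathfrak J$ does not contain $\lambda$. This prime is homogeneous and closed under brackets.

The module $\gr\mathscr M$ is a quotient of the module presented by the rows of $\diag(\lambda-p_j)$ and $B^*$. By Cramer's rule, it is annihilated by all $n\times n$ minors of this presentation. Up to invertible factors, these are the maximal minors of
\begin{equation}\label{eq:minors}
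[\,\diag(\lambda-p_j(x,\xi))\mid B(x)\,].
\end{equation}
Let $\mathfrak p$ be the intersection of our prime with $\F_0[\xi,\lambda]$. It is a homogeneous prime, it is closed under brackets, it contains these minors, and $\lambda\notin\mathfrak p$.

By homogeneity, $\lambda$ is transcendental over $\F_0$ modulo $\mathfrak p$. After reordering, write $\xi=(\xi',\xi'')$, with $\xi'=(\xi_1,\dots,\xi_r)$, so that $(\xi'',\lambda)$ is a transcendence basis. Split $x=(x',x'')$ accordingly. For $a\le r$, let $f_a(\xi_a,\xi'',\lambda)\in\mathfrak p$ be the minimal polynomial of $\xi_a$ over $\F_0(\xi'',\lambda)$, with denominators cleared.

In characteristic zero, $\p_{\xi_a}f_a\notin\mathfrak p$, and $\F_0(\xi'',\lambda)[\xi']/(f_1,\dots,f_r)$ is a product of fields. So the $f_a$ generate $\mathfrak p$ after localization at $\mathfrak p$. In other words, $e\mathfrak p\subset(f_1,\dots,f_r)$ for some $e\notin\mathfrak p$. We embed $\F_0$ in $\C$ by evaluation at $x_0$. The Nullstellensatz then gives a zero $(\zeta,\lambda_0)\in\C^{d+1}$ of $\mathfrak p$ at which
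\[
\lambda\,e\prod_{a\le r}\p_{\xi_a}f_a\ne0.
\]

Set $\lambda=\lambda_0$ and take Taylor series. The image of $\mathfrak p$ generates an ideal of $\C[[x-x_0,\xi-\zeta]]$ which is closed under brackets. This ideal is generated by the $f_a$. By the implicit function theorem, it is also generated by series $\xi_a-h_a(x,\xi'')$, $a\le r$. The brackets of these generators belong to the ideal and do not depend on $\xi'$, so they vanish.

We now use Jacobi's method. The Hamiltonian fields of the $\xi_a-h_a$ commute. Their flows carry the isotropic formal submanifold $\{x'=x_0',\ \xi''=\zeta'',\ \xi'=h\}$ into a Lagrangian formal submanifold of $\{\xi'=h\}$. It is a graph over $x$, and so it has the form $\xi=\nabla\phi(x)$.

All maximal minors of \eqref{eq:minors} vanish for $\lambda=\lambda_0$ and $\xi=\nabla\phi$. Thus the phase $\phi/\sqrt{\lambda_0}$ violates (E) at $x_0$. If the $K_j$ and $B$ are analytic, then $\F_0$ consists of analytic germs, and all the series above converge. In both cases we reach a contradiction. Hence $\lambda\in\mathfrak J$, and Step 2 concludes the proof.\qed

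\end{document}
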